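\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Order determination at the sharp threshold under moment conditions only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the rank, and more generally the number of positive eigenvalues, of the mean of i.i.d.\ high-dimensional random matrices. The entries may be dependent and need only two moments. A rounded U-statistic finds the rank once the signal exceeds the matrix standard deviation of the sample mean, with constant one and no logarithmic factor, and this threshold is optimal. The error probability is exponentially small in the sample size, or polynomially small in polynomial time. For principal component analysis under a kurtosis bound $\kappa$, the method counts the population eigenvalues above a given level, for an arbitrary bounded spectrum and any signal dimension. The sharp threshold is that of a Gaussian sample of size $3n/\kappa$.
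\end{abstract}

\section{Introduction}\label{sec:intro}

Most methods of linear dimension reduction estimate a population matrix by a sample average and then decide how many of its eigenvalues carry signal. \citet{LL16,LL21} study this order determination problem in fixed dimension, in a form that covers principal component analysis (PCA), canonical correlations and sufficient dimension reduction. When the dimension $p$ and the sample size $n$ satisfy $p/n\to\gamma>0$, the sample average is no longer consistent. \citet{RV25} show that the predictor augmentation of \citet{LL21} can then fail, and they repair it for Gaussian PCA with white noise of known variance $\sigma^2$ and a fixed number of spikes. Their estimator is consistent when the spikes exceed $\sigma^2\sqrt{\gamma+\gamma_r}$, where $\gamma_r$ is the augmentation rate, and in simulations it also works for non-Gaussian data. This raises a basic question: how strong must a signal be for its dimension to be recoverable when the distribution of the data is unknown?

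The existing answers are of two kinds. The first kind gives sharp thresholds for structured noise. It includes the transition of \citet{BBP05} at $\sigma^2\sqrt\gamma$, its optimality for Gaussian data \citep{OMH13,PWBM18}, and its extensions to correlated Gaussian matrices and to sums of small bounded matrices \citep{BCSvH24,BvH24}. Heavy tails have been handled for noise built from independent entries, by self-avoiding walks \citep{DHS20} and by asymmetrization \citep{BCLL25,BCLQ26}. The second kind needs only moment bounds, but gives rates instead of thresholds. The matrix mean estimator of \citet{Min18} loses a factor $\sqrt{\log p}$, and the optimal covariance estimators under bounded kurtosis \citep{AZ22,OR24} have unspecified constants.

We obtain sharp thresholds from moment bounds alone. There are three main results.
(i) We count the positive eigenvalues of the mean of general i.i.d.\ symmetric matrices, under conditions that involve only the mean and the covariance of the entries. In particular, a low rank is recovered as soon as the nonzero singular values exceed $\sqrt{s_1s_2}$, where $s_1^2$ and $s_2^2$ are the left and right matrix variances of the sample mean.
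(ii) In PCA, let all linear combinations of the variables have kurtosis at most $\kappa\ge3$. We recover the exact number of population eigenvalues $t_j$ above a level $\tau$ when
\[
\frac{\kappa}{3n}\sum_{j=1}^p\frac{t_j^2}{(t_j-\tau)^2}<1 .
\]
This number may be proportional to $p$. In the spiked model the threshold is $\sigma^2\sqrt{\kappa\gamma/3}$.
(iii) We prove matching lower bounds for the rank threshold and for the PCA threshold.

The estimator is the unbiased U-statistic for $\tr q(\Lambda)$, where $\Lambda$ is the mean matrix and $q$ is a polynomial close to a step function. Its mean squared error is at most that of $\tr q(\Lambda+G)$, where $G$ is a \emph{non-Hermitian} Gaussian matrix. If the spectrum of $\Lambda+G$ stays away from the imaginary axis, this trace is almost exactly the integer we seek.

Several ingredients come from earlier work. U-statistics for spectral moments are used by \citet{KV17} and \citet{BST26}. That multilinear statistics need only two moments is the key point of \citet{DHS20}. Our comparison lemma combines the decomposition of \citet{Hoe48} with the isometry of \citet{Bar61}. The benefit of non-Hermitian noise for eigenvalue estimation was observed by \citet{CCF21}, and the spectrum of such noise is related to its covariance map by \citet{AK21}. We locate this spectrum with the intrinsic freeness theorem of \citet{BBvH23}.

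Section~\ref{sec:model} defines the model and the estimator, and Section~\ref{sec:main} gives the general results. Section~\ref{sec:pca} treats PCA and Section~\ref{sec:lower} contains the lower bounds. All proofs are in the Appendix.

\section{Model and the estimator}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the positive semidefinite order. A tilde denotes an independent copy.

Let $Y_1,\dots,Y_M$ be i.i.d.\ real symmetric $p\times p$ matrices with square integrable entries and mean $\Lambda$. In applications they are computed from $M$ disjoint batches of a sample of size $n$. For now, $n$ is any integer with $n\ge M$. Our target is the number $d$ of positive eigenvalues of $\Lambda$, and $P$ denotes the corresponding spectral projection. Put
\[
\Xi=\frac1M\sum_{i=1}^M(Y_i-\Lambda),\qquad \cS(A)=\E(\Xi A\Xi),\quad A\in\mathbb C^{p\times p}.
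\]
Fix a constant $L\ge2$. The letters $c$ and $C$ denote positive constants that depend only on $L$ and may change from line to line.

\begin{assumption}\label{a:reg}
We have $p\le n^L$, $\|\Lambda\|\le L$ and, for all real unit vectors $u,w$,
\[
\|\E\,\Xi^2\|\le L,\qquad \E(u^\top\Xi w)^2\le L/n,\qquad \E\{\tr(\Xi\tilde\Xi)\}^2\le L .
\]
\end{assumption}

The first displayed bound fixes the scale of the noise. The second gives each bilinear form a parametric variance. The third bounds the Frobenius norm of the covariance matrix of the $p^2$ entries. Some condition like the last two is needed, since for diagonal matrices a factor $\sqrt{\log p}$ cannot be avoided.

\begin{assumption}\label{a:thr}
We have $\|\Lambda^{-1}\|\le L$. With $R_y=(\mathrm iyI-\Lambda)^{-1}$ and $\Phi_y(A)=\cS(R_yAR_y^*)$, the iterates of $\Phi_y$ satisfy
\[
\|\Phi_y^m(I)\|\le L(1-1/L)^m\qquad\text{for all }y\in\mathbb R,\ m\ge1 .
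\]
\end{assumption}

Assumption~\ref{a:thr} is the signal strength condition. It says, in a uniform way, that the spectral radius of $\Phi_y$ is below one.

Let $q(\zeta)=\sum_{j=0}^kq_j\zeta^j$ be a real polynomial with $k<M$, and let $(M)_j=M(M-1)\cdots(M-j+1)$. Define
\begin{equation}\label{eq:est}
\hat Q=\sum_{j=0}^k\frac{q_j}{(M)_j}\sum_{i_1,\dots,i_j\ \mathrm{distinct}}Y_{i_1}\cdots Y_{i_j},\qquad
\hat d=\text{the integer nearest to }\tr\hat Q .
\end{equation}
Then $\E\hat Q=q(\Lambda)$. To compute $\hat Q$, set $T_\emptyset=I$ and $T_J=\sum_{i\in J}Y_iT_{J\setminus\{i\}}$ for $J\subset\{1,\dots,M\}$, so that $\hat Q=\sum_{|J|\le k}q_{|J|}T_J/(M)_{|J|}$. This recursion, familiar from color coding \citep{AYZ95}, takes $O(M2^Mp^3)$ operations.

\section{Consistency of the estimator}\label{sec:main}

\begin{theorem}\label{thm:main}
There are a constant $\vartheta\in(0,1)$ depending only on $L$, and polynomials $q$ depending only on $L$ and $M$, such that under Assumptions~\ref{a:reg} and~\ref{a:thr}
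\[
\Prob(\hat d\ne d)\le Cp^2e^{-cM},\qquad
\E\|\vartheta\hat Q-P\|_F^2\le(1-\vartheta)d+Cpe^{-cM}.
\]
\end{theorem}

Taking $M$ to be a large multiple of $\log n$ gives error probability at most $1/n$ in polynomial time. Taking $M$ proportional to $n$ gives error probability $Ce^{-cn}$, although the data have only two moments. The second bound shows that the signal subspace is also weakly recovered: $\vartheta\hat Q$ beats the trivial estimate $0$ of $P$ by a constant factor.

The proof rests on two lemmas. Diagonalizing the covariance of $Y_1$, write
\[
Y_i-\Lambda=\sum_\alpha\eta_{i,\alpha}A_\alpha .
\]
Here the $A_\alpha$ are deterministic real symmetric matrices, orthogonal in the trace inner product, and the $\eta_{i,\alpha}$ are centered and uncorrelated with unit variance. Let $g_\alpha=(g_\alpha'+\mathrm ig_\alpha'')/\sqrt2$, with $g_\alpha',g_\alpha''$ independent standard normal, and put
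\[
G=(M-k)^{-1/2}\sum_\alpha g_\alpha A_\alpha .
\]
For a polynomial $h$ in the entries of a matrix, let $\hat h$ be its U-statistic. That is, the factors of each monomial are evaluated at distinct $Y_i$, and the result is averaged over all choices.

\begin{lemma}\label{lem:comp}
If $h$ is a real polynomial of degree at most $k<M$, then $\E\hat h^2\le\E|h(\Lambda+G)|^2$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let Assumptions~\ref{a:reg} and~\ref{a:thr} hold and let $k\le M/(2L)$. There are constants $n_0$, $C_1$ and $c_1\le1/L$, depending only on $L$, such that for $n\ge n_0$
\begin{equation}\label{eq:tail}
\Prob\{\|G\|>C_1(1+t/\sqrt n)\}\le2e^{-t^2},\qquad t\ge0,
\end{equation}
and the following event has probability at least $1-C_1e^{-c_1n}$:
\[
\cE=\{\|G\|\le2C_1\ \text{ and }\ s_{\min}(\mathrm iyI-\Lambda-sG)\ge c_1\ \text{ for all }y\in\mathbb R,\ s\in[0,1]\}.
\]
Here $s_{\min}$ is the smallest singular value.
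\end{lemma}

We now turn to order determination in the general form of \citet{LL21}. Let $Z_1,\dots,Z_n$ be i.i.d.\ real $p_1\times p_2$ matrices whose mean $\Theta$ has rank $d$, and put $\xi=Z_1-\Theta$ and $p=p_1+p_2$. For any matrix $Z$ let
\[
\cD(Z)=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}.
\]
Split the sample into $M$ batches of size $b=\lfloor n/M\rfloor$, discarding the remainder, and denote the batch means by $\bar Z_1,\dots,\bar Z_M$.

\begin{theorem}\label{thm:rank}
Let $p\le n^L$ and $s_1,s_2\in[1/L,L]$. Assume that, for all unit vectors $u,w$,
\begin{gather}
\|\E\,\xi\xi^\top\|\le ns_1^2,\qquad\|\E\,\xi^\top\xi\|\le ns_2^2,\notag\\
\E(u^\top\xi w)^2\le L,\qquad\E\{\tr(\xi^\top\tilde\xi)\}^2\le Ln^2,\label{eq:weak}
\end{gather}
and that the nonzero singular values of $\Theta$ lie in $[(1+1/L)\sqrt{s_1s_2},\,L]$. Apply \eqref{eq:est} to $Y_i=\cD(\bar Z_i)-\tau I$, where $\tau=\{1+1/(2L)\}\sqrt{s_1s_2}$. There is a choice of $q$, depending only on $L$ and $M$, such that $\Prob(\hat d\ne d)\le Cp^2e^{-cM}$ whenever $d\le cn$ and $M\le cn$.
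\end{theorem}

\begin{remark}
Condition \eqref{eq:weak} holds for standard kernel matrices when $p=O(n)$ and the linear combinations of the variables have bounded fourth moments. Examples are the cross-covariance kernel $Z=x_1x_2^\top$ and the kernel $Z=h(y)(xx^\top-I)$ of sufficient dimension reduction, with $h$ bounded. No independence between coordinates, or between signal and noise, is needed.
\end{remark}

\section{Dimension estimation in PCA}\label{sec:pca}

Let $x_1,\dots,x_n$ be i.i.d.\ copies of $x=\mu+\Sigma^{1/2}z\in\mathbb R^p$, where $\E z=0$ and $\E zz^\top=I$. The mean $\mu$ is unknown, and $t_1,\dots,t_p$ are the eigenvalues of $\Sigma$.

\begin{assumption}\label{a:mom}
For some $\omega,a\in[1,L]$, every orthogonal projection $\Pi$ satisfies
\[
\E\|\Pi z\|^4\le\omega(\operatorname{rank}\Pi+a)^2 .
\]
\end{assumption}

We say that $x$ has kurtosis at most $\kappa\ge3$ if $\E(u^\top z)^4\le\kappa$ for all unit vectors $u$. Then Assumption~\ref{a:mom} holds with $\omega=\kappa/3$ and $a=1$. Indeed, for an independent standard normal vector $g$ and $j=\operatorname{rank}\Pi$,
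\[
3\,\E\|\Pi z\|^4=\E(g^\top\Pi z)^4\le\kappa\,\E\|\Pi g\|^4=\kappa j(j+2).
\]
If the coordinates of $z$ are independent with fourth moments at most $\kappa$, then $\operatorname{Var}\|\Pi z\|^2\le\kappa j$, and one can take $\omega=1$ and $a=\kappa/2$.

Let $\hat\Sigma_1,\dots,\hat\Sigma_M$ be the unbiased sample covariance matrices of $M$ batches of size $b=\lfloor n/M\rfloor$. For a level $\tau>0$, apply \eqref{eq:est} to $Y_i=\tau^{-1}\hat\Sigma_i-I$.

\begin{theorem}\label{thm:pca}
Let Assumption~\ref{a:mom} hold and let $p\le Ln$. Suppose that $t_j\le L\tau$ and $|t_j-\tau|\ge\tau/L$ for all $j$, and that
\begin{equation}\label{eq:pca}
\frac\omega n\sum_{j=1}^p\frac{t_j^2}{(t_j-\tau)^2}\le1-\frac1L .
\end{equation}
Then, for $M\le cn$, the conclusions of Theorem~\ref{thm:main} hold with $d=\#\{j:t_j>\tau\}$ and with $P$ the projection on the corresponding principal subspace.
\end{theorem}

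Theorem~\ref{thm:pca} assumes no spiked structure and does not restrict $d$. For Gaussian data, \eqref{eq:pca} with $\omega=1$ is the classical condition under which the sample spectrum splits at the point corresponding to $\tau$ \citep{SC95,BS99}. Under a kurtosis bound, $n$ is replaced by $3n/\kappa$. The next corollary specializes the theorem to the model of \citet{RV25}.

\begin{corollary}\label{cor:spike}
Let $p/n\to\gamma\in(0,\infty)$, let Assumption~\ref{a:mom} hold, and let $\Sigma$ have eigenvalues $\sigma^2+\lambda_1\ge\dots\ge\sigma^2+\lambda_d>\sigma^2=\dots=\sigma^2$. Suppose that $d=o(n)$ and
\[
(1+1/L)\,\sigma^2\sqrt{\omega\gamma}\le\lambda_d\le\lambda_1\le L\sigma^2 .
\]
Then there is a polynomial-time estimator, which uses only $\omega$, $\gamma$ and $L$, with $\Prob(\hat d=d)\to1$.
\end{corollary}

\begin{remark}
No fixed cutoff for the sample eigenvalues can achieve this when $\omega>1$. Let $x=\rho g$ with $g$ standard normal, $\E\rho^2=1$ and $\E\rho^4\le\omega$. For any $K$, we may let $\rho^2=K$ with a small fixed probability. The data are then pure noise, but the largest sample eigenvalue is at least $K\gamma-o_p(1)$.
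\end{remark}

An exponentially small error probability also gives protection against outliers.

\begin{corollary}\label{cor:robust}
In the settings of Theorems~\ref{thm:rank} and~\ref{thm:pca}, let an adversary inspect the sample and replace at most $cn$ observations. Then $d$ can still be estimated with error probability at most $Ce^{-cn}$.
\end{corollary}

\section{When is dimension estimation impossible?}\label{sec:lower}

By the error of a test we mean the sum of its worst-case error probabilities of the two types.

\begin{theorem}\label{thm:lower}
Let $\varepsilon\in(0,1)$ and $\omega\ge1$.
\begin{itemize}
\item[(i)] In the setting of Theorem~\ref{thm:rank}, let $\xi$ have i.i.d.\ standard normal entries, so that $s_1^2=p_2/n$ and $s_2^2=p_1/n$. If $0<\lambda\le(1-\varepsilon)\sqrt{s_1s_2}$, then every test of $\Theta=0$ against the rank-one matrices of norm $\lambda$ has error at least $\sqrt\varepsilon/2$.
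\item[(ii)] Let $\Sigma_0$ be positive definite with eigenvalues $t_j\ne\theta$, and suppose that
\[
\frac\omega n\sum_{j:\,t_j<\theta}\frac{t_j^2}{(\theta-t_j)^2}\ge1+\varepsilon .
\]
Among the laws with kurtosis at most $3\omega$, test $\Sigma=\Sigma_0$ against the positive rank-one perturbations of $\Sigma_0$ that have $\theta$ as an eigenvalue and keep the eigenvalues above $\theta$. If $n$ is large in terms of $\varepsilon$ and $\omega$, every test has error at least $\sqrt\varepsilon/8$.
\item[(iii)] Let $p/n\to\gamma\in(0,\infty)$, and let the empirical distribution of $t_2,\dots,t_p\in[1/L,L]$ converge to $H$. Let $\tau>0$ lie outside the support of $H$, with
\[
\omega\gamma\int\frac{t^2}{(t-\tau)^2}\,dH(t)>1 .
\]
Among the laws with kurtosis at most $3\omega$ and unknown eigenvectors, test $t_1=\tau-\delta$ against $t_1=\tau+\delta$. For every small fixed $\delta>0$, every test has error at least $e^{-o(n)}$.
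\end{itemize}
\end{theorem}

Part (i) is the usual second moment bound \citep[cf.][]{PWBM18}, and it shows that the constant in Theorem~\ref{thm:rank} is optimal. Part (ii), with $\theta$ slightly above $\tau$, shows that the constant $1$ in \eqref{eq:pca} is the exact boundary for consistent estimation when $d=o(n)$, for any noise spectrum. For white noise it gives impossibility when $\lambda_d<\sigma^2\sqrt{\omega\gamma}$, matching Corollary~\ref{cor:spike}. Part (iii) shows that the same boundary is exact for exponentially reliable estimation, for every $d$.

\begin{remark}
Some questions are not settled here. When $d$ is proportional to $p$, part (iii) does not exclude an error that tends to zero slowly. The critical cases of equality are not treated. The estimator needs a level $\tau$, or a bound on the noise from which $\tau$ is computed. Finally, $q$ comes from Runge's theorem and the constants are not optimized, so we make no claim about small samples.
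\end{remark}

\appendix

\section{Proofs of the main results}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Write
\[
h\Big(\Lambda+\sum_\alpha x_\alpha A_\alpha\Big)=\sum_{m=0}^k\ \sum_{\alpha_1,\dots,\alpha_m}H_m(\alpha_1,\dots,\alpha_m)\,x_{\alpha_1}\cdots x_{\alpha_m}
\]
with symmetric tensors $H_m$. Substitute $Y_i=\Lambda+\sum_\alpha\eta_{i,\alpha}A_\alpha$ in $\hat h$. A subtuple of a uniform tuple of distinct indices is again uniform, so
\[
\hat h=\sum_{m=0}^k\frac1{(M)_m}\sum_{i_1,\dots,i_m\ \mathrm{distinct}}\ \sum_{\alpha_1,\dots,\alpha_m}H_m(\alpha_1,\dots,\alpha_m)\,\eta_{i_1,\alpha_1}\cdots\eta_{i_m,\alpha_m}.
\]
Terms with different sets $\{i_1,\dots,i_m\}$ are orthogonal in $L^2$, and each set occurs in $m!$ orders. For the Gaussian side we use Wick's formula with $\E g_\alpha^2=0$ and $\E|g_\alpha|^2=1$. This gives
\[
\E\hat h^2=\sum_{m=0}^k\frac{m!\,\|H_m\|_F^2}{(M)_m},\qquad
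\E|h(\Lambda+G)|^2=\sum_{m=0}^k\frac{m!\,\|H_m\|_F^2}{(M-k)^m}.
\]
It remains to note that $(M)_m\ge(M-k)^m$.
\end{proof}

We use the following result \citep[Theorem~2.1]{BBvH23}. Let $X=X_0+\sum_ig_iX_i$, where the $X_i$ are Hermitian $r\times r$ matrices, $r\ge2$, and the $g_i$ are independent real standard normal variables. Let $X_{\rm free}=X_0\otimes1+\sum_iX_i\otimes\mathsf s_i$, where $(\mathsf s_i)$ is a free semicircular family. With sums over $i\ge1$, put
\begin{gather*}
\sigma(X)^2=\Big\|\sum_iX_i^2\Big\|,\qquad
\sigma_*(X)^2=\sup_{\|u\|=\|w\|=1}\sum_i|u^*X_iw|^2,\\
v(X)^2=\sup_{\|B\|_F\le1}\sum_i|\tr(X_iB)|^2 .
\end{gather*}
Then, with probability at least $1-e^{-t^2}$, every eigenvalue of $X$ is within
\begin{equation}\label{eq:bbvh}
C_0\{v(X)^{1/2}\sigma(X)^{1/2}(\log r)^{3/4}+\sigma_*(X)t\}
\end{equation}
of the spectrum of $X_{\rm free}$, where $C_0$ is universal. Moreover, $\|X_{\rm free}\|\le2\sigma(X)$ if $X_0=0$.

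\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Put $B_\alpha=(M-k)^{-1/2}A_\alpha$ and $\beta=M/(M-k)$. Then
\[
\beta\le2,\qquad\beta(1-1/L)\le1-1/(2L),\qquad\sum_\alpha B_\alpha AB_\alpha=\beta\,\cS(A).
\]
Splitting complex unit vectors $u,w$ into real and imaginary parts, we get from Assumption~\ref{a:reg} that
\begin{equation}\label{eq:B}
\Big\|\sum_\alpha B_\alpha^2\Big\|\le2L,\qquad\sum_\alpha|u^*B_\alpha w|^2\le\frac{8L}n,\qquad\sum_\alpha\|B_\alpha\|_F^4\le4L .
\end{equation}

\textbf{Step 1: directions of large variance.} Let $J=\{\alpha:\|B_\alpha\|_F^2>n^{-1/4}\}$, so that $|J|\le4L\sqrt n$. Write $G=G_1+G_2$, where $G_2$ is the sum over $J$. By Cauchy--Schwarz, $\|G_2\|\le(8L/n)^{1/2}\|(g_\alpha)_{\alpha\in J}\|$. Gaussian concentration then gives
\begin{equation}\label{eq:G2}
\Prob\{\|G_2\|>C(n^{-1/4}+t/\sqrt n)\}\le e^{-t^2}.
\end{equation}

\textbf{Step 2: reduction to the free model.} Fix $y\in\mathbb R$ and $s\in[0,1]$, and let $X=\cD(\mathrm iyI-\Lambda-sG_1)$. Its eigenvalues are plus and minus the singular values of $\mathrm iyI-\Lambda-sG_1$. Its Gaussian coefficients are $-s\cD(B_\alpha)/\sqrt2$ and $-s\cD(\mathrm iB_\alpha)/\sqrt2$ for $\alpha\notin J$. They are mutually orthogonal, with squared Frobenius norms at most $n^{-1/4}$. Hence $v(X)^2\le n^{-1/4}$, while \eqref{eq:B} gives $\sigma(X)^2\le2L$ and $\sigma_*(X)^2\le8L/n$. Since $p\le n^L$, the quantity \eqref{eq:bbvh} is at most
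\begin{equation}\label{eq:err}
C\{n^{-1/16}(\log n)^{3/4}+t/\sqrt n\}.
\end{equation}
The same bounds hold for $\cD(G_1)$, whose free model has norm at most $2\sqrt{2L}$. Together with \eqref{eq:G2}, this proves \eqref{eq:tail}.

\textbf{Step 3: the free model is invertible.} We realize the semicircular family on the full Fock space \citep[Lecture~7]{NS06}. Its elements are $\ell(e)+\ell(e)^*$, where $e$ runs through an orthonormal family $(e_\alpha',e_\alpha'')$, and the creation operators satisfy $\ell(f)^*\ell(e)=\langle e,f\rangle1$. In $X_{\rm free}$ the variable $g_\alpha$ is then replaced by $\ell(e_\alpha)+\ell(f_\alpha)^*$, where the vectors
\[
e_\alpha=(e_\alpha'+\mathrm ie_\alpha'')/\sqrt2,\qquad f_\alpha=(e_\alpha'-\mathrm ie_\alpha'')/\sqrt2
\]
are again orthonormal. Thus $X_{\rm free}=\cD\{(R_y^{-1}\otimes1)(1-V_+-V_-)\}$, with
\[
V_+=s\sum_{\alpha\notin J}R_yB_\alpha\otimes\ell(e_\alpha),\qquad
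V_-=s\sum_{\alpha\notin J}R_yB_\alpha\otimes\ell(f_\alpha)^* .
\]
Since $V_-V_+=0$, we have the factorization $1-V_+-V_-=(1-V_-)(1-V_+)$.

In $(V_+^m)^*V_+^m$ and $V_-^m(V_-^m)^*$, only terms with matching indices survive. Restoring the indices in $J$ increases both expressions in the order $\preceq$. As $R_y^*=R_{-y}$, we obtain
\[
\|V_+^m\|^2\le\beta^m\|\Phi_{-y}^m(I)\|,\qquad
\|V_-^m\|^2\le\beta^m\|R_y\Phi_y^{m-1}(\cS(I))R_y^*\| .
\]
Now $\|R_y\|\le L$ and $\cS(I)\preceq LI$. By Assumption~\ref{a:thr}, both right-hand sides are at most $C\{1-1/(2L)\}^m$. So the Neumann series of $1-V_+$ and $1-V_-$ converge, and $\|X_{\rm free}^{-1}\|\le C_2$ for a constant $C_2$ depending only on $L$.

\textbf{Step 4: conclusion.} Take $t=c\sqrt n$ with $c$ small in \eqref{eq:G2} and \eqref{eq:err}. For $n\ge n_0$ and each fixed $(y,s)$, we get $s_{\min}(\mathrm iyI-\Lambda-sG)\ge1/(2C_2)$ with probability at least $1-2e^{-c^2n}$. By \eqref{eq:tail}, $\|G\|\le2C_1$ with probability at least $1-2e^{-n}$. On this event the smallest singular value is Lipschitz in $(y,s)$ with a bounded constant, and it is at least $1$ when $|y|\ge L+2C_1+1$. A union bound over a net of bounded size completes the proof, after enlarging $C_1$ if necessary.
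\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the polynomial.} Let $K=L+2C_1+1$ and consider the rectangles
\[
D_\pm=\{\zeta\in\mathbb C:\ c_1/2\le\pm\operatorname{Re}\zeta\le K,\ |\operatorname{Im}\zeta|\le K\}.
\]
Their union has connected complement. By Runge's theorem there is a polynomial $r$, of some degree $k_0$, with $|r-1|\le1/8$ on $D_+$ and $|r|\le1/8$ on $D_-$. Averaging $r(\zeta)$ with $\overline{r(\bar\zeta)}$ makes its coefficients real. Let
\[
b_m(w)=\sum_{j=m+1}^{2m+1}\binom{2m+1}jw^j(1-w)^{2m+1-j}.
\]
Then $1-b_m(w)=b_m(1-w)$, and $|b_m(w)|\le4^m8^{-m-1}(9/8)^m\le(9/16)^m$ when $|w|\le1/8$. So $q=b_m\circ r$ has degree at most $k=(2m+1)k_0$ and satisfies
\begin{equation}\label{eq:q}
|q-\mathbf 1_{D_+}|\le(9/16)^m\ \text{ on }D_+\cup D_-,\qquad\|q(A)\|\le\{C(1+\|A\|)\}^k
\end{equation}
for every matrix $A$. We take $m=\lfloor c_0M\rfloor$, where $c_0\le1/(6Lk_0)$ is a small constant fixed below.

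If $M<\max(n_0,1/c_0)$, we use $q=0$ instead, and both claims hold by enlarging $C$. Otherwise $n\ge n_0$ and $k\le3k_0c_0M\le M/(2L)$, so Lemma~\ref{lem:gauss} applies.

\textbf{Step 2: the Gaussian matrix.} On $\cE$, for every $s\in[0,1]$, the resolvent of $\Lambda+sG$ is bounded by a constant on the strip $|\operatorname{Re}\zeta|\le c_1/2$ and on the set $|\zeta|\ge K$. These two sets contain the boundaries of $D_\pm$, and the spectrum lies inside $D_+\cup D_-$. The Riesz projection
\[
\Pi_s=\frac1{2\pi\mathrm i}\oint_{\partial D_+}(\zeta I-\Lambda-sG)^{-1}\,d\zeta
\]
is continuous in $s$, and $\Pi_0=P$. Therefore $\Pi_1$ has rank $d$, trace $d$ and norm at most $C$. Cauchy's formula and \eqref{eq:q} give $\|q(\Lambda+G)-\Pi_1\|\le C(9/16)^m$ on $\cE$.

Since $k\le n$, \eqref{eq:tail} implies $\E(1+\|\Lambda+G\|)^{4k}\le C^k$. By \eqref{eq:q} and Cauchy--Schwarz,
\[
\E\{\|q(\Lambda+G)\|^2\mathbf 1_{\cE^c}\}\le C^ke^{-c_1n/2},
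\]
where $C$ does not depend on $c_0$. For $c_0$ small this is at most $e^{-c_1n/4}$. Combining the two events, and using $M\le n$, we get
\[
\E|\tr q(\Lambda+G)-d|^2\le Cp^2e^{-cM},\qquad
\E\|q(\Lambda+G)\|_F^2\le C_3d+Cpe^{-cM},
\]
with a constant $C_3>1$.

\textbf{Step 3: back to the data.} Lemma~\ref{lem:comp} with $h(A)=\tr q(A)-d$ gives $\E(\tr\hat Q-d)^2\le Cp^2e^{-cM}$. The first claim follows from Chebyshev's inequality. Applying the lemma to each entry of $q(A)$ gives $\E\|\hat Q\|_F^2\le C_3d+Cpe^{-cM}$. Also $\E\tr(\hat QP)=\tr\{q(\Lambda)P\}\ge d-Cpe^{-cM}$ by \eqref{eq:q}. Expanding $\|\vartheta\hat Q-P\|_F^2$ with $\vartheta=1/C_3$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We check Assumptions~\ref{a:reg} and~\ref{a:thr} with a larger constant in place of $L$. Let $N=Mb\ge n-M$. The matrix $\Lambda=\cD(\Theta)-\tau I$ has exactly $d$ positive eigenvalues, and $\|\Lambda^{-1}\|\le2L^2$. Moreover, $\Xi$ is the average of $N$ independent copies of $\cD(\xi)$. Hence
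\[
\|\E\,\Xi^2\|\le L^2n/N,\qquad\E(u^\top\Xi w)^2\le L/N,\qquad\E\{\tr(\Xi\tilde\Xi)\}^2\le4Ln^2/N^2,
\]
which gives Assumption~\ref{a:reg}.

Let $D=\operatorname{diag}(s_1I_{p_1},s_2I_{p_2})$. The variance bounds give $\cS(D)\preceq(n/N)s_1s_2D$. Let $\Pi$ be the projection on the range of $\cD(\Theta)$. It has rank $2d$ and commutes with $D$ and $R_y$, and $R_y=(\tau+\mathrm iy)^{-1}I$ on its kernel. Thus $R_yDR_y^*\preceq\tau^{-2}D+C\Pi$. Summing the bound on $\E(u^\top\Xi w)^2$ over an orthonormal basis of the range of $\Pi$ gives $\cS(\Pi)\preceq(2dL/N)I$. Therefore
\[
\Phi_y(D)\preceq\Big[\frac nN\Big\{1+\frac1{2L}\Big\}^{-2}+\frac{Cd}n\Big]D .
\]
If $d/n$ and $M/n$ are small enough, the bracket is at most $1-1/(4L)$. Since $\Phi_y$ preserves the order and $I/L\preceq D\preceq LI$, iteration gives Assumption~\ref{a:thr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
By scaling and translation we may take $\tau=1$ and $\mu=0$. Again we check the two assumptions with a larger constant. Put $N=Mb$ and write $\Xi=\Sigma^{1/2}\Xi_0\Sigma^{1/2}$. Then $\Xi_0$ is the average of $M$ independent copies of
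\[
\frac1b\sum_{i=1}^b(z_iz_i^\top-I)-\frac1{b(b-1)}\sum_{i<j}(z_iz_j^\top+z_jz_i^\top).
\]
The terms of these sums are uncorrelated. Hence, for real symmetric $A$ and Hermitian $B\succeq0$,
\begin{align}
\operatorname{Var}\{\tr(A\Xi_0)\}&=\frac1N\Big\{\operatorname{Var}(z^\top Az)+\frac{2\|A\|_F^2}{b-1}\Big\},\label{eq:var}\\
\cS_0(B):=\E(\Xi_0B\Xi_0)&=\frac1N\Big[\E\{(z^\top Bz)zz^\top\}-B+\frac{(\tr B)I+B^\top}{b-1}\Big].\label{eq:S0}
\end{align}

\textbf{Step 1: the bounds in Assumption~\ref{a:reg}.} For rank-one projections, Assumption~\ref{a:mom} gives $\E(u^\top z)^4\le\kappa_0:=\omega(1+a)^2$. So $\E(u^\top\Xi_0w)^2\le(\kappa_0+2)/N$ by \eqref{eq:var}.

Next, $\E\{\tr(\Xi_0\tilde\Xi_0)\}^2$ is the squared Hilbert--Schmidt norm of the covariance operator of $\Xi_0$. The covariance operator of $zz^\top$ is dominated by its second moment operator, whose squared Hilbert--Schmidt norm is
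\[
\E(z^\top\tilde z)^4\le\kappa_0\E\|z\|^4\le\kappa_0^2p^2 .
\]
By \eqref{eq:var}, $\E\{\tr(\Xi_0\tilde\Xi_0)\}^2\le(\kappa_0+2)^2p^2/N^2$. Passing from $\Xi_0$ to $\Xi$ multiplies these bounds by at most $L^4$. The bound on $\|\E\,\Xi^2\|$ is proved in Step 3.

\textbf{Step 2: a sharp bound on $\cS_0$.} Let $f$ be a real random variable with $\E f^2\le1$, and put $A_f=\E(fzz^\top)$. Let $\Pi$ project on the eigenvectors of $A_f$ with eigenvalues above $\sqrt\omega$. By Cauchy--Schwarz and Assumption~\ref{a:mom},
\[
\tr(\Pi A_f)=\E(f\|\Pi z\|^2)\le\sqrt\omega\,(\operatorname{rank}\Pi+a).
\]
Thus $A_f\preceq\sqrt\omega\,(I+F)$ for some $F\succeq0$ with $\tr F\le a$.

For $B\succeq0$ define $|B|=\tr B+a\|B\|$. Let $\nu^2=\E(z^\top Bz)^2$ and take $f=z^\top Bz/\nu$. Then $\nu=\tr(BA_f)\le\sqrt\omega\,|B|$, and so
\[
\E\{(z^\top Bz)zz^\top\}=\nu A_f\preceq\omega|B|(I+F).
\]
Since $B^\top\preceq(\tr B)I$, \eqref{eq:S0} yields
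\begin{equation}\label{eq:key}
\cS_0(B)\preceq\frac{\omega_b}N|B|(I+F),\qquad\omega_b=\omega+\frac2{b-1},
\end{equation}
where $F\succeq0$ depends on $B$ and $\tr F\le a$.

\textbf{Step 3: iteration.} By \eqref{eq:key}, $\|\cS_0(B)\|\le C|B|/n$. Taking $B=\Sigma$ gives $\|\E\,\Xi^2\|\le C$.

Let $W=\Sigma^{1/2}R_y\Sigma^{1/2}$. This matrix is normal, with eigenvalues $t_j/(1+\mathrm iy-t_j)$. So $\|W\|\le L^2$, and $\omega\|W\|_F^2/n\le1-1/L$ by \eqref{eq:pca}. From \eqref{eq:key},
\[
|W\cS_0(B)W^*|\le\rho\,|B|,\qquad\rho=\frac{\omega_b}N\{\|W\|_F^2+a(a+2)\|W\|^2\}.
\]
If $M\le cn$ with $c$ small, then $n$ and $b$ are large and $N/n$ is close to one. Hence $\rho\le1-1/(2L)$.

Finally, $\Phi_y^m(I)=\Sigma^{1/2}\cS_0(B_m)\Sigma^{1/2}$, where $B_1=\Sigma^{1/2}R_yR_y^*\Sigma^{1/2}$ and $B_{m+1}=W\cS_0(B_m)W^*$. As $|B_1|\le Cn$, we get $\|\Phi_y^m(I)\|\le C\rho^{m-1}$. This is Assumption~\ref{a:thr}, and Theorem~\ref{thm:main} applies.
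\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spike}]
Let $\hat\Sigma$ be the covariance matrix of the full sample. Then $\tr\hat\Sigma/(p\sigma^2)$ has mean $1+O(d/p)$ and, by \eqref{eq:var} with $M=1$, variance $O(1/n)$. Let $\hat\sigma^2$ be $\tr\hat\Sigma/p$ rounded to the nearest integer power of $1+\eta$, and put
\[
\hat\tau=\hat\sigma^2\big[1+\{1+1/(2L)\}\sqrt{\omega\gamma}\big].
\]
With probability tending to one, $\hat\sigma^2$ is one of the at most five powers of $1+\eta$ within a factor $(1+\eta)^2$ of $\sigma^2$. Choose $\eta$ small in terms of $L$ and $\gamma$. Each of the resulting levels $\tau$ then satisfies
\[
\{1+1/(4L)\}\sqrt{\omega\gamma}\le\tau/\sigma^2-1\le\{1+3/(4L)\}\sqrt{\omega\gamma}.
\]
For such a level, exactly $d$ eigenvalues exceed $\tau$, and the left side of \eqref{eq:pca} is at most $\{1+1/(4L)\}^{-2}+o(1)$. Theorem~\ref{thm:pca} therefore applies with a constant depending on $L$ and $\gamma$. Take $M$ to be a large multiple of $\log n$ and use a union bound over the five levels.
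\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Let $r=\lfloor c'n\rfloor$ bound the number of replaced observations. For small $c'$, the relevant theorem applies, with a larger constant, to every subsample of size $n-2r$ of the clean data. Take $M$ proportional to $n$. By a union bound, all these subsamples return $d$, except with probability $\binom n{2r}Ce^{-cn}$. This is at most $Ce^{-cn/2}$ when $c'$ is small.

On the corrupted data, output any $j$ for which there is a set of $n-r$ indices all of whose subsets of size $n-2r$ return $j$. On the above event, $j=d$ qualifies, by using clean indices only. No other value qualifies, because every set of $n-r$ indices contains $n-2r$ clean ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use two standard facts. First, every test between two laws has error at least $e^{-\mathrm{KL}}/2$, where $\mathrm{KL}$ is their Kullback--Leibler divergence \citep[Lemma~2.6]{Tsy09}. In particular, the error is at least $1/(2B)$ if the likelihood ratio has second moment at most $B$. Second, a weighted sum $U$ of independent uniform signs with variance $\nu$ satisfies $\E e^{tU}\le e^{t^2\nu/2}$, and hence $\E e^{tU^2/2}\le(1-t\nu)^{-1/2}$ for $0\le t<1/\nu$.

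\textbf{Statement (i).} Let $\Theta=\lambda uv^\top$, where $u$ and $v$ have independent entries $\pm p_1^{-1/2}$ and $\pm p_2^{-1/2}$. The second moment of the likelihood ratio is
\[
\E\exp\{n\lambda^2(u^\top\tilde u)(v^\top\tilde v)\}\le\E\exp\Big\{\frac{n^2\lambda^4(u^\top\tilde u)^2}{2p_2}\Big\}\le\Big\{1-\frac{\lambda^4}{(s_1s_2)^2}\Big\}^{-1/2}\le\varepsilon^{-1/2}.
\]

In the remaining parts we take $x=\sqrt\omega\,\chi x_0$, where $\chi$ is Bernoulli$(1/\omega)$ and independent of a centered vector $x_0$ of kurtosis at most $3$. Then $x$ has the covariance of $x_0$ and kurtosis at most $3\omega$. We reveal the variables $\chi_i$. What remains is a sample of $m$ copies of $x_0$, where $m$ is Binomial$(n,1/\omega)$.

\textbf{Statement (ii).} Take $\Sigma_0$ diagonal. Put $w_j=t_j/(\theta-t_j)$ if $t_j<\theta$ and $w_j=0$ otherwise, and let $A=\sum_jw_j^2\ge(1+\varepsilon)n/\omega$. Let $v$ have independent entries $\pm(w_j/A)^{1/2}$. Under the null hypothesis let $x_0=\Sigma_0^{1/2}g$, with $g$ standard normal. Under the alternative let $x_0=\Sigma_0^{1/2}(g+fv)$, where $f$ is a uniform sign drawn anew for each observation. Both laws have kurtosis at most $3$.

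The alternative covariance $\Sigma_0+\Sigma_0^{1/2}vv^\top\Sigma_0^{1/2}$ changes only the block of eigenvalues below $\theta$. It has the eigenvalue $\theta$ because $\sum_jv_j^2t_j/(\theta-t_j)=1$. By interlacing, the other eigenvalues of this block are at most $\max\{t_j:t_j<\theta\}$.

Since $\sum_jv_j^4=1/A$, the second moment of the likelihood ratio, given $m<A$, is
\[
\E\cosh^m(v^\top\tilde v)\le\E\exp\{m(v^\top\tilde v)^2/2\}\le(1-m/A)^{-1/2}.
\]
For large $n$ we have $m\le(1+\varepsilon/2)n/\omega$ with probability at least $1/2$, and then $1-m/A\ge\varepsilon/4$. The error is therefore at least $\sqrt\varepsilon/8$.

\textbf{Statement (iii).} Put $\theta_\pm=\tau\pm\delta$. By continuity, for small $\delta$ we can choose $0<\eta<\min(1/L,\theta_-)$ such that
\begin{equation}\label{eq:sub}
\omega\gamma\int\frac{(t-\eta)^2}{(t-\theta)^2}\,dH(t)>1\qquad\text{for all }\theta\in[\theta_-,\theta_+].
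\end{equation}
Let $x_0$ be Gaussian, with covariance a Haar rotation of $\Sigma_\theta=\operatorname{diag}(\theta,t_2,\dots,t_p)$. With probability at least $1/(n+1)$, $m$ equals the mode of its distribution, and then $p/m\to\omega\gamma$. It suffices to show that $\mathrm{KL}=o(n)$ for this $m$.

Let $V_\theta=\Gamma(\Sigma_\theta-\eta I)^{1/2}$, where $\Gamma$ is an $m\times p$ standard normal matrix that is common to all $\theta$. Let $s(\theta)$ be the ordered singular values of $V_\theta$. The data matrix has the law of
\[
O_1\operatorname{diag}\{s(\theta)\}O_2+\sqrt\eta\,\tilde\Gamma ,
\]
with a rectangular diagonal matrix and independent Haar orthogonal $O_1,O_2$. By joint convexity of the divergence,
\begin{equation}\label{eq:KL}
\mathrm{KL}\le\E\|s(\theta_+)-s(\theta_-)\|^2/(2\eta).
\end{equation}

Write $V_\theta V_\theta^\top/m=B+(\theta-\eta)gg^\top/m$, where $g$ is the first column of $\Gamma$ and is independent of $B$. The ordered eigenvalues $l_i(\theta)$ of this matrix are continuous and nondecreasing in $\theta$. We claim that
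\[
\Delta:=\max_i\{l_i(\theta_+)-l_i(\theta_-)\}\to_p0 .
\]
Suppose not. The eigenvalues are bounded with probability tending to one. So there is a fixed open interval $\mathcal I\subset(0,\infty)$ such that, along a subsequence and with probability bounded away from zero, $\mathcal I\subset(l_i(\theta_-),l_i(\theta_+))$ for some $i$. On this event $B$ has no eigenvalue in $\mathcal I$, by interlacing. Also, the midpoint $e$ of $\mathcal I$ equals $l_i(\theta)$ for some $\theta\in[\theta_-,\theta_+]$, so that
\[
g^\top(B-eI)^{-1}g/m=-1/(\theta-\eta).
\]

By the Marchenko--Pastur theorem, the spectral distribution of $B$ converges in probability to a law $\underline F$. This is the companion law for the ratio $\omega\gamma$ and for $H$ shifted by $-\eta$. Hence $\underline F(\mathcal I)=0$. On the event that $B$ has no eigenvalue in $\mathcal I$, Chebyshev's inequality given $B$ shows that the quadratic form above converges to $\underline m(e)=\int(l-e)^{-1}d\underline F(l)$. Thus $-1/\underline m(e)=\theta-\eta$ for some $\theta\in[\theta_-,\theta_+]$.

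However, \citet[Theorem~4.1]{SC95} show that, for $e$ outside the support of $\underline F$, the number $w=-1/\underline m(e)$ satisfies
\[
\omega\gamma\int\frac{(t-\eta)^2}{(t-\eta-w)^2}\,dH(t)<1 .
\]
This contradicts \eqref{eq:sub} and proves the claim.

Each difference $s_i(\theta_+)-s_i(\theta_-)$ lies in $[0,\sqrt{m\Delta}]$. Their sum is a difference of nuclear norms. It is therefore at most the nuclear norm of the rank-one matrix $V_{\theta_+}-V_{\theta_-}$, which is at most $\sqrt{2\delta}\,\|g\|$. Consequently $\|s(\theta_+)-s(\theta_-)\|^2/m$ tends to zero in probability and is bounded by the uniformly integrable variable $2\delta\|g\|^2/m$. By \eqref{eq:KL}, $\mathrm{KL}=o(n)$.
\end{proof}

\end{document}
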